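\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Eigenvalues in regular polyhedral layers]{The number of eigenvalues of the
Dirichlet Laplacian in regular polyhedral layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number $N$ of discrete eigenvalues of the Dirichlet Laplacian is studied in the
layer built on a regular polyhedral angle with $n$ faces and vertex angle $\alpha$.
It is proved that $N=1$ for $\alpha\geq\pi/2$; in particular, the Fichera layer has
exactly one eigenvalue below the essential spectrum. For almost flat layers
$N=\lfloor(n+2)/4\rfloor^2$. As $n\to\infty$, the asymptotics $N\sim\pi n/(8\alpha)$
holds uniformly in $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

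A Dirichlet strip or layer of constant width usually acquires eigenvalues below its
essential spectrum when it is bent. To prove that they exist, it is enough to find a
test function. To count them is harder. An upper bound requires an inequality valid
exactly at the threshold, and for layers with edges the threshold is itself an
eigenvalue of a problem with no explicit solution.

The planar case is well understood. A broken strip has finitely many eigenvalues, at
least one \cite{ExSeSt89,AvBeGiMa91,ExKo15}, and exactly one if the angle is not too
sharp \cite{NaSh14,Pa17}. Smooth curved layers were treated in \cite{DuExKr01}. A
circular conical layer has infinitely many eigenvalues \cite{ExTa10,DaOuRa15}.

The study of polyhedral layers began with the Fichera layer, which is built on an
octant. Dauge, Lafranche and Ourmi\`eres-Bonafos \cite{DaLaOu18} proved that its
discrete spectrum is finite and found a single eigenvalue numerically. Bakharev and
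Nazarov \cite{BaAI20} proved that an eigenvalue exists and conjectured that it is
unique. A fundamental cell of such layers was examined in \cite{ChNaTa24}. Bakharev and
Matveenko \cite{BaMa24} showed that the discrete spectrum is finite for every
polyhedral angle circumscribed about a ball, and nonempty for every regular angle.
Later they proved that the eigenvalues depend monotonically on the opening
\cite{BaMa25}. Three questions about the number $N$ of eigenvalues were left open in
\cite{BaMa24}: whether $N=1$ for the Fichera layer, whether $N=1$ for regular layers
with a sufficiently large opening, and whether $N$ grows with the number of faces when
the angle is inscribed in a fixed cone.

This work answers all three. Let the regular angle have $n$ faces and vertex angle
$\alpha\in(0,2\pi/n)$. Theorem~\ref{th-unique} states that $N=1$ whenever
$\alpha\geq\pi/2$. This proves the conjecture of \cite{BaAI20} for the
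three-dimensional Fichera layer. Theorem~\ref{th-flat} states that
$N=\lfloor(n+2)/4\rfloor^2$ when $\alpha$ is close to $2\pi/n$. Thus the expected
uniqueness for large openings holds for $n=3,4,5$ and fails for every $n\geq6$.
Theorem~\ref{th-many} states that $N\sim\pi n/(8\alpha)$ as $n\to\infty$, which is
quadratic growth for angles inscribed in a fixed cone.

The last two results rest on the exact spectrum of a model operator with a
$\delta$-interaction on equally spaced rays. Its rotation-invariant part is the
sloping beach problem. The eigenfunctions of that problem were found by Ursell
\cite{Ur52} and shown to be complete in \cite{KoMeZh96}; see \cite{Pa26} for an
account and for its threshold resonances, and \cite{Ly22} for related problems with
$\delta$-potentials on rays. We treat all symmetry classes by the classical
factorization method \cite{InHu51}. The factors contain a reflection, as do the
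Dunkl-type operators used for $\delta$-interactions on root systems \cite{HeOp97}.

The paper is organized as follows. Section~\ref{sec-2} describes the domain and
reduces the problem by symmetry. Section~\ref{sec-3} contains estimates for the
{\sf L}-shaped cross-section. Uniqueness is proved in Section~\ref{sec-4}, and the
model problem is solved in Section~\ref{sec-5}. Sections~\ref{sec-6} and~\ref{sec-7}
deal with almost flat layers and with layers having many faces. Section~\ref{sec-8}
lists what remains unproved.

\section{Problem statement}\label{sec-2}

\subsection{Domain geometry}
Let $\Upsilon\subset\mathbb R^3$ be a convex regular polyhedral angle with $n\geq3$
faces, vertex angles $\alpha$ and dihedral angles $\beta$. The layer is
$\Pi=\{\mathbf x\in\Upsilon: 0<\operatorname{dist}(\mathbf x,\partial\Upsilon)<1\}$. Put
\[
\tau=\cot(\beta/2),\qquad h=\tan(\alpha/2),\qquad h_0=\tan(\pi/n).
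\]
The relation $\sin(\beta/2)\cos(\alpha/2)=\cos(\pi/n)$ reads
\begin{equation}\label{geom}
h_0^2-h^2=\tau^2(1+h^2).
\end{equation}
Hence $h,\tau<h_0\leq\sqrt3$, and for fixed $n$ we have $\tau\to0$ as
$\alpha\to2\pi/n$. The Fichera layer corresponds to $n=3$, $h=\tau=1$.

The planes of symmetry divide $\Pi$ into $2n$ congruent cells. In one of them, place
the origin at the inner vertex. Direct the $z$-axis along the inner edge, the $x$-axis
into the inner face and the $y$-axis towards the outer face. With $s=hz$ the cell is
\[
\varpi=\{(x,y,s):(x,y)\in\omega,\ s>x\},\qquad
\omega=\{(x,y):0<y<1,\ x>-\tau y\}.
\]
Here $\omega$ is a half of the {\sf L}-shaped waveguide with angle $\beta$. The side
$s=x$ of the cell is called the cut. We write
\[
K=\omega\cap\{x<0\},\qquad \omega_s=\omega\cap\{x<s\},\qquad S=\{(x,s):0<x<s\}.
\]
The cell consists of the cap $\varpi_\bullet=\varpi\cap\{s<0\}$, the bar
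$K\times(0,\infty)$ and the plate $S\times(0,1)$.

\subsection{Spectral problem and reduction by symmetry}
Let $\lambda<\pi^2$ be the first Dirichlet eigenvalue of the {\sf L}-shaped waveguide
and $v>0$ its eigenfunction, restricted to $\omega$. By
\cite[Theorems 1 and 3]{BaMa24}, the essential spectrum of the Dirichlet Laplacian in
$\Pi$ is $[\lambda,\infty)$, and the total multiplicity $N$ of the discrete spectrum
satisfies $1\leq N<\infty$.

Functions on $\omega$, $\varpi$ and their parts belong to $H^1$ and vanish on the
sides $y=0$ and $y=1$. For $G\subset\omega$ put
$q_G(u)=\int_G(|\nabla u|^2-\lambda u^2)$, and let $q_s=q_{\omega_s}$. The form
$q_\omega$ is nonnegative and vanishes on $v$. On $\varpi$ define
\[
Q(u)=Q^h(u)=\int_{-\tau}^\infty\big(h^2\|\partial_su\|^2_{\omega_s}+q_s(u)\big)\,ds,
\]
and let $Q_\bullet$ be the part of this integral over $s<0$. The index of a form is
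the maximal dimension of a subspace on which it is negative. The index of a sum does
not exceed the sum of the indices.

Consider functions on $\Pi$ that are multiplied by $e^{i\theta}$ under the rotation
through $2\pi/n$, where $\theta=\theta_j=2\pi j/n\in(-\pi,\pi]$. Split such a function
into its even and odd parts with respect to the plane $x=-\tau y$, and multiply the odd
part by $-i$. We obtain a pair $u=(u^+,u^-)$ on $\varpi$ with
\begin{equation}\label{pair}
u^-=0\ \text{ for }x=-\tau y,\qquad
u^-\cos\tfrac\theta2=u^+\sin\tfrac\theta2\ \text{ on the cut}.
\end{equation}
These conditions are real, so we use real-valued pairs. The value of a form on a pair
is the sum of its values on the components. Let $N(\theta)$ be the index of $Q$ on
pairs \eqref{pair}. Then $N(-\theta)=N(\theta)$, and the max-min principle gives
\begin{equation}\label{sum}
N=\sum\nolimits_jN(\theta_j).
\end{equation}

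\begin{lemma}\label{lem-mon}
The function $N(\theta)$ is nonincreasing on $[0,\pi]$ and vanishes for
$\theta\geq\pi/2$. The number $N(0)$ is the index of $Q$ on single functions.
\end{lemma}

\begin{proof}
Extend $u^-$ by zero to $x<-\tau y$. The Friedrichs inequality in $y$ gives
$Q(u^-)\geq0$. Multiplying $u^-$ by a number from $[0,1]$ therefore lowers $\theta$
without increasing $Q$. This proves the monotonicity and the last statement. For
$\theta=\pi/2$ and fixed $s$, let $\tilde u=u^+$ for $x<s$ and
$\tilde u(x,y)=u^-(2s-x,y)$ for $x>s$. Then $q_s(u)=q_\omega(\tilde u)\geq0$.
\end{proof}

Below $C$ and $c$ denote positive constants that may change from line to line, and
$x_+=\max(x,0)$.

\section{Estimates for {\sf L}-shaped waveguides}\label{sec-3}

Throughout this section $\tau\leq1$. Put $e_m(y)=\sqrt2\sin\pi my$,
$\mu_m=\sqrt{\pi^2m^2-\lambda}$ and $\kappa=\mu_1$. For a function $u$ on $K$, let
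$u_m$ be the coefficients of $u(0,\cdot)$ in the basis $e_m$, and let
\[
F(u)=\int_Ku\psi,\qquad
\psi=\sqrt{8/\tau}\,\cos\frac{\pi x}{2\tau}\cos\frac{\pi y}2 .
\]
Then $\|\psi\|_K=1$, $\psi_1=16/(3\pi\sqrt\tau)$ and $F(e_1)=2\sqrt\tau/\pi$.

\begin{lemma}\label{lem-K}
The following inequality holds:
\begin{equation}\label{K}
q_K(u)\geq-\tfrac12\pi^2F(u)^2+5.4\,\tau\,\big(u_1-\psi_1F(u)\big)^2 .
\end{equation}
If $F(u)=0$, then $q_K(u)\geq c\|u\|^2_{H^1(K)}$ with $c$ independent of $\tau$. If
$h\geq\tau$, then
\begin{equation}\label{cap}
Q_\bullet(u)\geq-0.564\,\tau\,F(u|_{s=0})^2 .
\end{equation}
\end{lemma}

\begin{proof}
Substitute $x=-\tau\xi$ and extend $u$ symmetrically from $\{0<\xi<y<1\}$ to the unit
square. Write $u=\sum u_{ij}\phi_i(\xi)\phi_j(y)$, where
$\phi_j(y)=\sqrt2\cos(j+\frac12)\pi y$ and $u_{ij}=u_{ji}$. Then
$F(u)=\sqrt{\tau/2}\,u_{00}$. Since $\tau\leq1$ and $\lambda<\pi^2$,
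\[
q_K(u)\geq\|\nabla u\|_K^2-\pi^2\|u\|_K^2\geq\frac{\tau\pi^2}2\sum d_{ij}u_{ij}^2,
\qquad d_{ij}=i^2+i+j^2+j-\tfrac12 .
\]
We have $d_{00}=-\frac12$ and $d_{ij}\geq\frac32$ otherwise, which gives the second
statement. Next,
\[
u_1-\psi_1F(u)=\frac1{\sqrt2}\sum{}'u_{ij}(b_i+b_j),\qquad
b_j=(\phi_j,e_1)=\frac{-8}{\pi(2j-1)(2j+3)},
\]
where the prime excludes $(0,0)$. By the Cauchy--Schwarz inequality, \eqref{K} follows
once $\sum'(b_i+b_j)^2/d_{ij}\leq\pi^2/5.4$. We have $\sum b_j^2=1$,
$b_0=8/(3\pi)$, $b_1=-\frac35b_0$, and the negative numbers $b_j$, $j\geq1$, add up to
$-b_0$. Comparison with $\sum_{i\geq2}1/(i^2+i)=\frac12$ gives
$\sum_{i\geq1}1/d_{i0}\leq\frac{40}{33}$ and $\sum_{i\geq0}1/d_{ij}\leq\frac{61}{42}$
for $j\geq1$. Hence
\[
\sum{}'\frac{(b_i+b_j)^2}{d_{ij}}\leq
2\Big(\frac{40}{33}b_0^2+\frac{61}{42}(1-b_0^2)\Big)
+2\Big(\frac{2b_0b_1}{3/2}+\frac{b_0^2}{7/2}\Big)<1.82<\frac{\pi^2}{5.4}.
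\]

In the cap substitute also $s=-\tau\sigma$. The cap becomes $\{0<\sigma<\xi<y<1\}$,
and we extend $u$ symmetrically to the unit cube. Then $Q_\bullet(u)$ is at least
$\tau^2/6$ times the integral of $|\nabla u|^2-\pi^2u^2$ over the cube. Only the
coefficient $f(\sigma)$ of $\phi_0(\xi)\phi_0(y)$ can contribute negatively. Since
$f(1)=0$,
\[
\int_0^1\Big(f'^2-\frac{\pi^2}2f^2\Big)d\sigma\geq
\frac\pi{\sqrt2}\cot\frac\pi{\sqrt2}\,f(0)^2\geq-1.692\,f(0)^2 .
\]
Together with $f(0)^2=2F(u|_{s=0})^2/\tau$ this gives \eqref{cap}.
\end{proof}

Normalize $v$ by $F(v)=1$. For $x>0$ we have $v=\sum a_me^{-\mu_mx}e_m(y)$ with
$a_1>0$. Introduce the notation
\[
A=\kappa a_1^2,\quad B=\sum_{m\geq2}\mu_ma_m^2,\quad k=\frac\kappa\tau,\quad
X=\frac{\pi^2k}4,\quad d=1-a_1F(e_1),
\]
so that $A=X(1-d)^2$. Extending $u$ from $K$ to $x>0$ by $\sum u_me^{-\mu_mx}e_m$, we
see that the form
\[
\mathfrak q(u)=q_K(u)+\sum\mu_mu_m^2
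\]
is nonnegative and has $v$ in its kernel.

\begin{proposition}\label{prop-guide}
The following estimates hold:
\begin{gather}
\mathfrak q(u)\geq\sum\mu_m\big(u_m-a_mF(u)\big)^2,\label{slack}\\
B+(X+13.3)\,d^2\leq X+\pi^2\kappa^2/8,\label{B}\\
B\leq\pi^2/2,\qquad 0.3\,\tau<k\leq2.51.\label{k}
\end{gather}
\end{proposition}

\begin{proof}
Let $r=u-F(u)v$. Then $\mathfrak q(u)=\mathfrak q(r)$ and $F(r)=0$, so \eqref{slack}
follows from \eqref{K}. For $u=e_1(y)$ we have $r_1=d$, and
\begin{equation}\label{r}
q_K(r)+\kappa d^2+F(e_1)^2B=\mathfrak q(e_1)=\kappa+\kappa^2\tau/2,\qquad
q_K(r)\geq5.4\,\tau d^2 .
\end{equation}
Division by $F(e_1)^2=4\tau/\pi^2$ gives \eqref{B}.

By \eqref{K}, the identity $\mathfrak q(v)=0$ implies
$B+\kappa a_1^2+5.4\tau(a_1-\psi_1)^2\leq\pi^2/2$. Thus $B\leq\pi^2/2$. Minimizing over
$a_1$, we get $1/k+1/5.4\geq512/(9\pi^4)>0.584$, whence $k\leq2.51$.

Finally, $\mathfrak q(e_2)=\mu_2+\tau\mu_2^2/2$ and
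$\mathfrak q(e_1,e_2)=-\tau\big(\frac83+\frac{16\kappa^2}{9\pi^2}\big)$. Since
$\mathfrak q\geq0$,
\[
(\kappa+\kappa^2\tau/2)(\mu_2+\tau\mu_2^2/2)\geq\tfrac{64}9\tau^2>7.1\,\tau^2 .
\]
If $\kappa\leq0.3\tau^2$, then $\mu_2^2\leq29.7$ and the left-hand side is at most
$0.345\tau^2\cdot20.3<7.1\tau^2$, a contradiction.
\end{proof}

The order of $\kappa$ in the next statement agrees with the small-bend asymptotics of
\cite{AvBeGiMa91}.

\begin{proposition}\label{prop-small}
As $\tau\to0$ we have $\kappa\asymp\tau^2$, $a_1^2\asymp\tau^{-1}$, $A\asymp\tau$ and
$B=O(\tau)$. Moreover,
\begin{gather}
\int v(x,y)^2\,dy\leq(1+C\tau)\,a_1^2e^{-2\kappa x}\quad\text{for all }x>-\tau,
\label{marg}\\
\int_Kv\,\partial_xv=a_1^2\big(\tfrac12\tau^2+O(\tau^{5/2})\big).\label{flux}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{B} and \eqref{k}, $|d|\leq0.6$ for small $\tau$, so
$a_1^2\asymp\tau^{-1}$. Let $r=e_1-F(e_1)v$. From \eqref{r} and Lemma~\ref{lem-K},
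\begin{equation}\label{rr}
\|r\|_{H^1(K)}^2+\tau d^2+\sum_{m\geq2}\mu_mr_m^2\leq C\kappa .
\end{equation}
Integration by parts in the identity $\mathfrak q(e_1)=\mathfrak q(e_1,r)$ gives
\[
\kappa+\kappa^2\tau/2=\kappa d+\kappa^2(e_1,r)_K-\tau\int_0^1e_1'(y)\,r(-\tau y,y)\,dy .
\]
The last integral is $O(\sqrt\kappa)$ by \eqref{rr}, because $e_1'$ is orthogonal to
$e_1$. Hence $\kappa\leq C\tau\sqrt\kappa$. With \eqref{k} and \eqref{B} this gives the
orders of $\kappa$, $A$ and $B$.

Write $v=a_1(e_1+g)$, where $g=(de_1-r)/(1-d)$. By \eqref{rr},
$\|g\|_{H^1(K)}=O(\tau)$ and $\|g(0,\cdot)\|=O(\tau)$. So $g$ has $L_2$-norm $O(\tau)$
on every vertical segment of $K$. This yields \eqref{marg} for $x<0$, and for $x>0$ it
follows from $B=O(\tau)$. It also yields $\int_Kg\,\partial_xg=O(\tau^{5/2})$. The
identity $\mathfrak q(v,xe_1)=0$ reads
\[
\int_Ke_1\partial_xg=-\int_Kx(e_1'^2-\lambda e_1^2)-\int_Kx(e_1'\partial_yg-\lambda e_1g).
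\]
The first term on the right is $\frac12\tau^2(1+O(\kappa^2))$ and the second is
$O(\tau^{5/2})$. This proves \eqref{flux}.
\end{proof}

\section{Uniqueness of the eigenvalue}\label{sec-4}

For a function $U$ on $S$ and a function $f$ on $(0,\infty)$ put
\begin{gather*}
T_\mu(U)=T^h_\mu(U)=\int_S(h^2U_s^2+U_x^2+\mu^2U^2)-\mu\int_0^\infty U(0,s)^2ds,\\
P_\mu(U,f)=T_\mu(U)+\mu\|U(0,\cdot)-f\|^2 .
\end{gather*}
Dilation of $(x,s)$ reduces both forms to the case $\mu=1$. For $u$ on $\varpi$, let
$u_m(x,s)$ be its coefficients in the plate with respect to $e_m$, and let
$F(s)=F(u(\cdot,\cdot,s))$ for $s\geq0$. In the bar we use \eqref{slack} and the
inequality $\|\partial_su\|_K\geq|F'|$. For $\tau\leq1$ this gives
\begin{equation}\label{red}
Q(u)\geq Q_\bullet(u)+h^2\|F'\|^2+\sum_{m\geq1}P_{\mu_m}(u_m,a_mF).
\end{equation}
Let $\hat f(p)=\sqrt{2/\pi}\int_0^\infty f(s)\cos ps\,ds$ and
\[
\langle f\rangle_\mu=\mu\int_0^\infty f(s)e^{-\mu s}ds
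=\sqrt{\frac2\pi}\int_0^\infty\frac{\mu^2\hat f(p)}{\mu^2+p^2}\,dp .
\]

\begin{lemma}\label{lem-quadrant}
If $h=1$, then
\[
P_\mu(U,f)\geq0.32\,\mu\int_0^\infty\frac{p^2}{\mu^2+p^2}\hat f(p)^2dp
-\langle f\rangle_\mu^2 .
\]
\end{lemma}

\begin{proof}
Let $\mu=1$ and $\rho(p)=(1+p^2)^{-1/2}$. The minimizer in $U$ solves $\Delta U=U$,
with $-U_x=f$ for $x=0$ and the Neumann condition for $s=x$. It equals
$Y(x,s)+Y(s,x)$, where
$Y=\sqrt{2/\pi}\int_0^\infty\rho\hat fe^{-x/\rho}\cos ps\,dp$. Therefore
\[
\min_UP_1(U,f)=\int(1-\rho)\hat f^2dp
-\frac2\pi\iint\frac{\hat f(p)\hat f(t)}{1+p^2+t^2}\,dp\,dt .
\]
Split the kernel:
\[
\frac1{1+p^2+t^2}=\frac1{(1+p^2)(1+t^2)}+\frac{p^2t^2}{(1+p^2)(1+t^2)(1+p^2+t^2)} .
\]
The first part contributes $\langle f\rangle_1^2$. In the second part use
$1+p^2+t^2\geq\sqrt{(1+2p^2)(1+2t^2)}$ and the Cauchy--Schwarz inequality with the
weight
\[
\varkappa(p)=1-\rho-\frac{0.32\,p^2}{1+p^2}
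=\frac{p^2}{1+p^2}\cdot\frac{0.68-0.32\rho}{1+\rho}.
\]
Its contribution is at most $I\int\varkappa\hat f^2$, where
\[
I=\frac2\pi\int_0^\infty\frac{p^2}{(1+p^2)(1+2p^2)}\cdot\frac{1+\rho}{0.68-0.32\rho}\,dp .
\]
The last fraction is convex in $\rho\in[0,1]$, so it is at most
$(1-\rho)/0.68+\rho/0.18$. With this fraction replaced by $1$ and by $\rho$, the
expression equals $1-1/\sqrt2=0.2928\ldots$ and $2/\pi-1/2=0.1366\ldots$, respectively.
Hence $I<0.1563/0.68+0.1367/0.18<1$.
\end{proof}

\begin{theorem}\label{th-unique}
If $\alpha\geq\pi/2$, then $N=1$. In particular, the Dirichlet Laplacian in the
Fichera layer has exactly one eigenvalue below the essential spectrum.
\end{theorem}

\begin{proof}
Here $n=3$ and $h\geq1$, and $\tau\leq1$ by \eqref{geom}. By Lemma~\ref{lem-mon},
$N=N(0)$. Since $N\geq1$ and $Q^h\geq Q^1$, it suffices to show that $Q^1(u)\geq0$
under the single linear condition $\langle F\rangle_\kappa=0$.

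Under this condition \eqref{red}, \eqref{cap} and Lemma~\ref{lem-quadrant} give
\begin{gather*}
Q^1(u)\geq\mathcal E-0.564\,\tau F(0)^2-\sum_{m\geq2}a_m^2\langle F\rangle_{\mu_m}^2,\\
\mathcal E=\int_0^\infty\Big(p^2+\frac{0.32Ap^2}{\kappa^2+p^2}\Big)\hat F^2dp .
\end{gather*}
Let $\mu\in[\kappa,\infty]$ and $\langle F\rangle_\infty=F(0)$. The difference
$\frac{\mu^2}{\mu^2+p^2}-\frac{\kappa^2}{\kappa^2+p^2}$ lies between $0$ and
$\frac{p^2}{\kappa^2+p^2}$. Hence
\begin{align*}
\langle F\rangle_\mu^2=\big(\langle F\rangle_\mu-\langle F\rangle_\kappa\big)^2
&\leq\frac{2\mathcal E}\pi\int_0^\infty
\frac{p^2\,dp}{(\kappa^2+p^2)(\kappa^2+0.32A+p^2)}\\
&=\frac{\mathcal E}{\kappa+\sqrt{\kappa^2+0.32A}} .
\end{align*}
Also $\sum_{m\geq2}a_m^2\leq B/(\sqrt3\pi)\leq0.184B$. It remains to check that
\[
\Delta:=\kappa+\sqrt{\kappa^2+0.32A}-0.564\,\tau-0.184B\geq0 .
\]
By the Cauchy--Schwarz inequality and \eqref{B},
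\begin{gather*}
\sqrt{\kappa^2+0.32A}\geq0.3\kappa+0.539\sqrt X(1-|d|),\\
0.184B\leq0.184X+0.228\kappa^2-2.44d^2 .
\end{gather*}
Further, $0.539\sqrt X|d|-2.44d^2\leq0.03X$ and $\kappa^2\leq\tau k^2$. So
$\Delta\geq\tau b(k)+g(k)$, where
\[
b(k)=1.3k-0.228k^2-0.564,\qquad g(k)=0.846\sqrt k-0.529k .
\]
By \eqref{k} we have $k\leq2.51$, and therefore $g(k)\geq0$.

If $k\geq0.3$, then $\Delta\geq\tau(b+g)$. The function $b+g$ is concave and exceeds
$0.1$ at $k=0.3$ and at $k=2.51$, so $\Delta>0$.

If $k<0.3$, then $b(k)\geq1.23k-0.564$. This bound is negative, and $\tau<k/0.3$ by
\eqref{k}. Thus $\Delta\geq\sqrt k\,(0.846-2.409\sqrt k+4.1k^{3/2})$. The minimum of
the bracket over $k\geq0$ exceeds $0.13$, so again $\Delta>0$.
\end{proof}

\section{Spectrum of the model problem}\label{sec-5}

Let $\alpha\in(0,\pi)$, $h=\tan(\alpha/2)$ and $\theta\in[0,\pi]$. Consider the sector
$\Sigma=\{|\varphi|<\alpha/2\}$, with polar coordinates $(r,\varphi)$ and Cartesian
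coordinates $\xi+i\eta=re^{i\varphi}$. Let $\mathcal V_\theta$ consist of the complex
functions $U\in H^1(\Sigma)$ with $U(r,\alpha/2)=e^{i\theta}U(r,-\alpha/2)$. The form
\[
\mathfrak t_\theta(U)=\|\nabla U\|_\Sigma^2+\|U\|_\Sigma^2
-2\int_0^\infty|U(r,\alpha/2)|^2dr,\qquad U\in\mathcal V_\theta,
\]
generates a self-adjoint operator $H_\theta$. Continue $U$ quasi-periodically in
$\varphi$ and split it into even and odd parts with respect to the ray
$\varphi=\alpha/2$. Up to a constant factor, $\mathfrak t_\theta$ becomes the form
$T_1^h$ on pairs $(U^+,U^-)$ in $S$ with
\begin{equation}\label{mpair}
U^-(0,s)=0,\qquad U^-(s,s)\cos\tfrac\theta2=U^+(s,s)\sin\tfrac\theta2 .
\end{equation}
Denote its index by $\nu(\theta,h)$. As in Lemma~\ref{lem-mon}, it is nonincreasing in
$\theta$.

\begin{proposition}\label{prop-model}
The negative spectrum of $H_\theta$ consists of the simple eigenvalues
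$-\cot^2\big(\theta+(l-\frac12)\alpha\big)$, where $l\geq1$ is an integer with
$\theta+(l-\frac12)\alpha<\pi/2$. In particular,
\[
\nu(\theta,h)=\#\{l\geq1:\ \theta+(2l-1)\arctan h<\pi/2\}.
\]
\end{proposition}

\begin{proof}
Suppose that $\gamma=\theta+\alpha/2\leq\pi/2$, so that $\theta+\alpha<\pi$. Let
$RU(\xi,\eta)=U(\xi,-\eta)$ and
\begin{align*}
D&=\partial_\xi+i\partial_\eta+R/\sin\gamma\quad\text{on }\mathcal V_\theta,\\
D^\dagger&=-\partial_\xi+i\partial_\eta+R/\sin\gamma\quad\text{on }
\mathcal V_{\theta+\alpha}.
\end{align*}
The operator $\partial_\xi+i\partial_\eta$ maps $f(r)e^{im\varphi}$, where
$m\in(\theta+2\pi\mathbb Z)/\alpha$, to $(f'-mf/r)e^{i(m+1)\varphi}$. It follows that
$\|(\partial_\xi+i\partial_\eta)U\|=\|\nabla U\|$, so $D$ is closed.

The adjoint operator acts on the radial coefficients as $g\mapsto-g'-(m+1)g/r$, and
$m+1\notin[0,1)$. For such $m$, if $g$ and its image belong to $L_2(r\,dr)$, then so
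does $g/r$. Indeed, one solves the first-order equation and applies Hardy's
inequality; for $m+1\geq1$ the homogeneous solution $r^{-m-1}$ is not square
integrable. Then $\|g'+(m+1)g/r\|^2=\|g'\|^2+(m+1)^2\|g/r\|^2$. Summing over $m$, we
obtain $D^*=D^\dagger$.

Let $\mathbf n$ be the outer normal. The divergence theorem gives
\begin{align*}
2\operatorname{Re}\big((\pm\partial_\xi+i\partial_\eta)U,RU\big)
&=\int_{\partial\Sigma}(\pm\mathbf n_\xi+i\mathbf n_\eta)\,U\,\overline{RU}\\
&=-2\sin\gamma\int_0^\infty|U(r,\alpha/2)|^2dr,
\end{align*}
with the upper sign for $U\in\mathcal V_\theta$ and the lower sign for
$U\in\mathcal V_{\theta+\alpha}$. Hence
\begin{equation}\label{ladder}
H_\theta=D^*D-\cot^2\gamma,\qquad H_{\theta+\alpha}=DD^*-\cot^2\gamma .
\end{equation}
For $\gamma=\pi/2$ this shows that $H_\theta\geq0$. By monotonicity the same holds for
all larger $\theta\leq\pi$.

Let now $\gamma<\pi/2$ and $E=-\cot^2\min(\gamma+\alpha,\pi/2)>-\cot^2\gamma$. By what
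has been proved, $H_{\theta+\alpha}\geq E$. So, by \eqref{ladder}, the spectrum of
$H_\theta$ is that of $H_{\theta+\alpha}$, with the same multiplicities, together with
the eigenvalue $-\cot^2\gamma$ if $\ker D\neq0$. The bottom of the spectrum of
$H_\theta$ is therefore either equal to $-\cot^2\gamma$ or at least $E$.

For $\theta=0$ the first case occurs, since $De^{-\xi/\sin\gamma}=0$. Cut this function
off near the vertex, which has zero capacity, and multiply it by
$e^{i\theta\varphi/\alpha}$. This shows that the first case occurs for small
$\theta>0$. For $\theta>0$ the bottom of the spectrum is continuous in $\theta$, as one
sees by rescaling $U^-$ in \eqref{mpair}. So the first case occurs whenever
$\gamma<\pi/2$.

This lowest eigenvalue is simple. If a real pair is a ground state, then so is
$(|U^+|,|U^-|)$. Since $T_1(U^-)\geq0$, the component $U^+$ is not identically zero, so
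it has no zeros in $S$ by the maximum principle. Two independent ground states would
have a combination with such a zero. Downward induction in steps of $\alpha$ completes
the proof.
\end{proof}

For $U=e^{-x}W$, integration by parts gives
\begin{equation}\label{gsm}
T_1(U)=\int_Se^{-2x}(h^2W_s^2+W_x^2)-\int_0^\infty e^{-2s}W(s,s)^2ds .
\end{equation}
We use this formula to extend $T_1$ to the class $\mathcal W$ of pairs \eqref{mpair}
for which $W$ is bounded and Lipschitz with $|\nabla W|\leq Ce^{-c(s-x)}$.

\begin{lemma}\label{lem-res}
Let $n=4M+2$, $M\geq1$, $h=h_0$ and $\theta=\theta_j$ with $0\leq j\leq M$. There is a
pair $U_j\in\mathcal W$ such that $T_1(U_j,V)=0$ for all $V\in\mathcal W$ and
\begin{equation}\label{res}
(1+h_0^2)\|\partial_sU_j\|_S^2>\tfrac12U_j^+(0,0)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha_0=\pi/(2M+1)$, $\alpha\leq\alpha_0$ and $\gamma=(M+\frac12)\alpha$.
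Ursell's function \cite{Ur52} is
\begin{gather*}
Z_\alpha=\sum_{|l|\leq M}C_l\,e^{-r\cos(\varphi-l\alpha)/\sin\gamma},\qquad
C_{-l}=C_l,\quad C_M=1,\\
C_{l-1}=-C_l\,\frac{\sin\gamma+\sin(l-\frac12)\alpha}{\sin\gamma-\sin(l-\frac12)\alpha},
\qquad1\leq l\leq M .
\end{gather*}
Pairing the terms $l$ and $1-l$ on the ray $\varphi=\alpha/2$, one checks that it
solves the eigenvalue equation of $H_0$ with eigenvalue $-\cot^2\gamma$. On $S$ the
term $l=-M$ equals $e^{-x-s\cot\gamma/h}$. The other terms decay exponentially in $s$,
uniformly for $\alpha$ near $\alpha_0$. For $\alpha=\alpha_0$ every term is at most a
constant times $e^{-x}$, so all combinations of these exponentials satisfy the bounds
required in $\mathcal W$. Put $U_0=Z_{\alpha_0}$.

Regard $Z_\alpha$ and $U_0$ as functions on $S$, and test the equation for each of them
with the other. For $\alpha<\alpha_0$ we get
\[
(h_0^2-h^2)(\partial_sZ_\alpha,\partial_sU_0)_S=\cot^2\gamma\,(Z_\alpha,U_0)_S
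=\tfrac12h\cot\gamma+O(\cot^2\gamma).
\]
Dividing by $\alpha_0-\alpha$ and passing to the limit, we find
\[
(1+h_0^2)\|\partial_sU_0\|^2=(2M+1)/4\geq3/4 .
\]

To compute $U_0(0,0)$, let
$[l]_a=\prod_{m=1}^l\sin\big((2M+1-m)a\big)/\sin(ma)$. The $q$-binomial theorem states
that $\sum_{l=0}^{2M}[l]_at^l=\prod_{m=1}^{2M}(1+te^{i(2m-2M-1)a})$. For
$\alpha=\alpha_0$ the recursion gives $C_{M-l}=(-1)^l[l]_{\alpha_0/2}^2$. Multiply the
identities with $a=\alpha_0/2$ for $t$ and $-t$, and compare the coefficients of
$t^{2M}$. This gives $\sum C_l=(-1)^M[M]_{\alpha_0}=(-1)^M$, and \eqref{res} follows
for $j=0$.

For $j<M$ put $U_{j+1}=DU_j$, where $D$ corresponds to $\theta=j\alpha_0$. This is
again a combination of the same exponentials. Apply \eqref{ladder} with test functions
of bounded support. We find that $U_{j+1}$ lies locally in
$\mathcal V_{\theta+\alpha_0}$, that
$D^\dagger U_{j+1}=\cot^2(\theta+\alpha_0/2)U_j\neq0$, and that $U_{j+1}$ is a weak
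solution of $H_{\theta+\alpha_0}U=0$. The cut-off $\min(1,(2-\delta s)_+)$ with
$\delta\to0$ extends the weak equation to test pairs from $\mathcal W$. Passing to the
real or imaginary part, we obtain a nonzero real pair.

For $j\geq1$, conditions \eqref{mpair} and continuity give $U_j^+(0,0)=0$. Suppose that
$\partial_sU_j=0$. Then $U_j^-$ is a bounded multiple of $\sinh x$, so it vanishes, and
$U_j^+$ vanishes by \eqref{mpair}. This contradiction proves \eqref{res}.
\end{proof}

\section{Almost flat layers}\label{sec-6}

For a Lipschitz function $w(x,s)$ of bounded support, integration by parts in each
$\omega_s$ gives
\begin{equation}\label{gs}
Q(vw)=\int_\varpi v^2(h^2w_s^2+w_x^2)+\int_\omega v\,\partial_xv\;w(x,x)^2\,dx\,dy .
\end{equation}
For $x>0$ we have
\begin{equation}\label{cutterm}
\int_0^1v\,\partial_xv\,dy=-\sum\mu_ma_m^2e^{-2\mu_mx}\leq-\kappa a_1^2e^{-2\kappa x}.
\end{equation}
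We first compare the layer with the model for $\theta$ separated from zero. The
comparison is uniform in $h$.

\begin{proposition}\label{prop-comp}
For any $\varepsilon,\eta\in(0,1)$ there is $\tau_0>0$ such that, for all regular
layers with $\tau<\tau_0$ and all $\theta\in[\varepsilon,\pi/2]$,
\[
\nu\big((1+\eta)\theta,(1+\eta)h\big)\leq N(\theta)\leq
\nu\big((1-\eta)\theta,(1-\eta)h\big).
\]
\end{proposition}

\begin{proof}
\emph{Removal of the vertex.} By \eqref{pair}, on each horizontal segment of $\omega_s$
\[
\sup\big((u^+)^2+(u^-)^2\big)\leq C_\varepsilon(s+\tau)\int|\partial_xu|^2dx .
\]
The Friedrichs inequality in $y$ gives
$q_s(u)\geq\|\partial_xu\|^2_{\omega_s}-\pi^2\|u^+\|^2_{K\cap\omega_s}$. Hence, for any
fixed $L'$ and all small $\tau$,
\begin{equation}\label{hardy}
q_s(u)\geq c_\varepsilon(s+\tau)^{-2}\|u\|_{\omega_s}^2\qquad\text{for }s\leq L' .
\end{equation}
Given $L\geq1$ and $\sigma>0$, put $L'=Le^{\pi/(2\sigma)}$. Let
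$\zeta(s)=\sin(\sigma\log(s/L))$ on $[L,L']$, with $\zeta=0$ before this interval and
$\zeta=1$ after it. Then $\zeta'^2\leq\sigma^2(1-\zeta^2)/s^2$ for $s\geq L$. For
$h'=(1-\eta)h$ we have
\[
h'^2|\partial_s(\zeta u)|^2\leq h^2|\partial_su|^2+C_\eta\zeta'^2|u|^2 .
\]
If $\sigma$ is small, \eqref{hardy} gives $Q^{h'}(\zeta u)\leq Q^h(u)$. The same
argument applies to the model form $T_\kappa$, whose negative term has the small
coefficient $\kappa$. It gives $T_\kappa^h(\zeta U)\leq T_\kappa^{(1+\eta)h}(U)$.

\emph{Upper bound.} It now suffices to estimate the index of $Q^{h'}$ on pairs
vanishing for $s\leq L$, where $L$ is at our disposal. In this step all forms have the
parameter $h'$. Fix a small $\delta>0$. Let $U^+=u_1^+$ and
\[
t_s(U)=\int_0^s(U_x^2+\kappa^2U^2)\,dx-\kappa U(0,s)^2
=\int_0^s(U_x+\kappa U)^2dx-\kappa U(s,s)^2 .
\]
Use \eqref{slack} and the inequality
$\int_0^s(f'^2+\mu^2f^2)\geq\mu\tanh(\mu s)f(0)^2$, and minimize over $u_m^+(0,s)$ for
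$m\geq2$. This gives
\[
q_s(u^+)\geq t_s(U^+)+\kappa\big(U^+(0,s)-a_1F\big)^2-B(\coth\mu_2s-1)F^2 .
\]
Since $B\leq C\kappa a_1^2$, for $s\geq L$ and large $L$ we obtain
\begin{align*}
q_s(u^+)&\geq t_s(U^+)-\delta\kappa e^{-2\kappa s}U^+(0,s)^2\\
&\geq(1-\delta)\,t_s(U^+)-3\delta\kappa\,U^+(s,s)^2 .
\end{align*}
The second inequality follows from
$U(s,s)-e^{-\kappa s}U(0,s)=\int_0^se^{-\kappa(s-x)}(U_x+\kappa U)\,dx$.

Extend $u^-$ by zero to $x>-\tau$. Its first coefficient $u_1^-$ vanishes at $x=-\tau$.
Put $U^-=\chi u_1^-$ on $S$, where $\chi(x)=\min(1,\delta\log(1+x/\tau))$. For small
$\tau$ we have $\chi=1$ when $x\geq1$, so $(U^+,U^-)$ satisfies \eqref{mpair}. Since
$|\chi'|\leq\delta/(x+\tau)$, Hardy's inequality gives
$T_\kappa(U^-)\leq(1+2\delta)^2Q(u^-)$. Also, with
$J(U)=\kappa\int_0^\infty U(s,s)^2ds$,
\begin{equation}\label{J}
J(U^+)\leq C_\varepsilon J(U^-),\qquad J(U^-)\leq T_\kappa(U^-).
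\end{equation}
Altogether $Q(u)\geq(1-\delta)\,T_\kappa(U^+,\rho U^-)$, where $\rho\to1$ as
$\delta\to0$. For small $\delta$ the pair $(U^+,\rho U^-)$ satisfies \eqref{mpair} with
an angle not less than $(1-\eta)\theta$. This proves the upper bound.

\emph{Lower bound.} We may assume that $\theta'=(1+\eta)\theta<\pi/2$. By density and
the first step with $L=1$, there is a space of dimension $\nu(\theta',(1+\eta)h)$ on
which $T_\kappa^h<0$. It consists of Lipschitz pairs $U=e^{-\kappa x}W$ of bounded
support that satisfy \eqref{mpair} with $\theta'$ and vanish for $s\leq1$. Put
\[
w^+=W^+(\tilde x,s),\qquad w^-=\rho W^-(x_+,s),\qquad
\rho=\frac{\tan(\theta/2)}{\tan(\theta'/2)}\leq\frac1{1+\eta},
\]
where $\tilde x=(x+\tau)/(1+\tau)$ for $x<1$ and $\tilde x=x$ otherwise. The pair $vw$
satisfies \eqref{pair}. By \eqref{gs}, \eqref{cutterm}, \eqref{marg} and \eqref{gsm},
\[
a_1^{-2}Q(vw)\leq(1+C\tau)\big(T_\kappa(U^+)+\rho^2T_\kappa(U^-)\big)
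+C\tau\big(J(U^+)+J(U^-)\big).
\]
By \eqref{J}, for small $\tau$ this is at most $(1+C\tau)T_\kappa(U)<0$.
\end{proof}

For $\theta=0$ we need a local bound for the higher modes.

\begin{lemma}\label{lem-V}
Let $\tau\leq1$, $a=1+\cos\alpha$ and $V(t)=a/(e^{at}-\cos\alpha)$. Then
\begin{equation}\label{red2}
Q(u)\geq Q_\bullet(u)+h^2\|F'\|^2+P_\kappa(u_1,a_1F)-B\int_0^\infty V(\mu_2s)F^2ds .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi=e^{-\mu x}+e^{-\mu(as-x\cos\alpha)}$ is positive and solves
$h^2\Phi_{ss}+\Phi_{xx}=\mu^2\Phi$. In the original variables it is symmetric about the
cut. For $x=0$ we have $-\Phi_x/\Phi=\mu/(1+V(\mu s))$. Substituting $U=\Phi W$, we get
\[
\int_S(h^2U_s^2+U_x^2+\mu^2U^2)\geq\mu\int_0^\infty\frac{U(0,s)^2}{1+V(\mu s)}\,ds .
\]
Minimization over $U(0,s)$ gives $P_\mu(U,f)\geq-\mu\int V(\mu s)f^2ds$. Insert this
into \eqref{red} for $m\geq2$ and use that $V$ decreases.
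\end{proof}

\begin{theorem}\label{th-flat}
For every $n\geq3$ there is $\alpha_n<2\pi/n$ such that
\[
N=\Big\lfloor\frac{n+2}4\Big\rfloor^2\qquad\text{for all }\alpha\in(\alpha_n,2\pi/n).
\]
\end{theorem}

\begin{proof}
Let $m_j=\#\{l\geq1:2l-1+2|j|\leq n/2\}$, so that
$\sum_jm_j=\lfloor(n+2)/4\rfloor^2$. By \eqref{sum} it suffices to show that
$N(\theta_j)=m_j$ for $j\geq0$ and small $\tau$. By Proposition~\ref{prop-model},
$m_j=\nu(\theta',h')$ whenever $\theta'\leq\theta_j$ and $h'<h_0$ are close to
$\theta_j$ and $h_0$. Also $m_j=\nu(\theta_j,h_0)$, except in the cases of
Lemma~\ref{lem-res}, where $m_j=\nu(\theta_j,h_0)+1$.

\emph{Lower bound.} Take a space of Lipschitz pairs of bounded support, of dimension
$\nu(\theta_j,h_0)$, on which $T_1^{h_0}<0$. In the exceptional cases add $U_j$ to it.
We obtain a fixed space $\mathcal L\subset\mathcal W$ of dimension $m_j$. For
$U=e^{-x}W\in\mathcal L$ put $w=W(\kappa x_+,\kappa s_+)$. The pair $vw$ satisfies
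\eqref{pair}.

We evaluate the right-hand side of \eqref{gs} by Proposition~\ref{prop-small}. The bar
and the higher modes in the plate contribute $O(\tau^3)a_1^2$ to the first integral,
and the cap contributes nothing. The second integral is estimated by \eqref{cutterm}
and \eqref{flux}. In view of \eqref{gsm} and \eqref{geom}, the result is at most
$a_1^2$ times
\[
T_1^{h_0}(U)-\tau^2\Big((1+h_0^2)\|\partial_sU\|^2-\tfrac12U^+(0,0)^2\Big)
+O(\tau^{5/2})\|U\|_{\mathcal L}^2 ,
\]
where $\|\cdot\|_{\mathcal L}$ is any fixed norm. By Lemma~\ref{lem-res}, this form is
negative definite on $\mathcal L$ for small $\tau$. Negativity is preserved when $w$ is
multiplied by $\min(1,(2-\delta s)_+)$ with small $\delta$. Hence
$N(\theta_j)\geq m_j$.

\emph{Upper bound.} For $j\geq1$ it follows from Proposition~\ref{prop-comp} and
Lemma~\ref{lem-mon}. Let $j=0$, and fix $h'<h_1<h_0$ with $\nu(0,h')=m_0$. Let
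$\mathcal M\subset H^1(S)$ consist of the functions orthogonal to the $m_0$
eigenfunctions of $T_1^{h'}$ with negative eigenvalues. We claim that
\begin{equation}\label{margin}
T_1^{h_1}(U)\geq c\int_0^\infty e^{-2s}U(0,s)^2ds\qquad\text{on }\mathcal M .
\end{equation}

Otherwise there is a sequence $U_i=e^{-x}W_i\in\mathcal M$ for which the integral
equals $1$ and $T_1^{h_1}(U_i)\to0$. Since $T_1^{h'}(U_i)\geq0$, we have
$\|\partial_sU_i\|\to0$. The inequality
\[
e^{-2s}W(s,s)^2\leq3e^{-2s}W(0,s)^2+\frac34\int_0^se^{-2x}W_x^2\,dx
\]
and \eqref{gsm} show that $\int_Se^{-2x}|\nabla W_i|^2$ is bounded. Consequently the
$L_2$-norms of $U_i$ and of $U_i(0,\cdot)$ over $\{s<L\}$ are $O(L)$, uniformly in $i$.
A subsequence of $W_i$ converges weakly in $H^1$ on bounded sets. Its limit does not
depend on $s$ and has a finite weighted Dirichlet integral, so it is a constant. This
constant is nonzero, by the compactness of the trace and the $O(L)$ bound. On the other
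hand, the orthogonality to the positive ground state $e^{-x-s/h'^2}$ passes to the
limit. This contradiction proves \eqref{margin}.

Now impose the $m_0$ conditions $u_1(\cdot/\kappa)\in\mathcal M$. For small $\tau$ we
have $h\geq h_1$, and \eqref{margin} gives
$P_\kappa(u_1,a_1F)\geq cA\int_0^{1/\kappa}F^2ds$. Since $A\asymp\tau$ and
$1/\kappa\geq\tau^{-1/2}$, it follows that
\[
h^2\|F'\|^2+P_\kappa(u_1,a_1F)\geq c\big(\|F'\|^2+\sqrt\tau\,F(0)^2\big).
\]
For fixed $n$ we have $V(t)\leq Ce^{-t/2}$. By \eqref{cap} and $B=O(\tau)$, the
remaining terms in \eqref{red2} are at least $-C\tau(\|F'\|^2+F(0)^2)$. So $Q(u)\geq0$
for small $\tau$, and $N(0)\leq m_0$.
\end{proof}

\section{Layers with many faces}\label{sec-7}

\begin{theorem}\label{th-many}
As $n\to\infty$,
\[
N=\frac{\pi n}{8\alpha}\,\big(1+o(1)\big)\qquad\text{uniformly in }\alpha\in(0,2\pi/n).
\]
In particular, if the edges of $\Upsilon$ lie on a fixed circular cone with
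half-aperture $\vartheta$, then $N\sim n^2/(16\sin\vartheta)$.
\end{theorem}

\begin{proof}
We have $\tau<\tan(\pi/n)\to0$ and $\alpha\to0$. First we show that
$N(0)\leq C/\alpha$, by bounding the indices of the terms in \eqref{red2}.

The index of $P_\kappa$ is at most $\nu(0,h)\leq C/\alpha$. In the original variables
the cap is convex and lies in a box of size $1\times1\times h^{-1}$. A cubic grid
divides it into at most $C/\alpha$ convex pieces of diameter less than $1$. By the
Payne--Weinberger inequality \cite{PaWe60}, the first nonzero Neumann eigenvalue of
each piece is at least $\pi^2$. So the index of $Q_\bullet$ is at most $C/\alpha$.

Calogero's bound \cite[Theorem XIII.9]{RS} states that, for a nonincreasing potential
$Y\geq0$, the Dirichlet operator $-d^2/ds^2-Y$ on the half-line has at most
$\frac2\pi\int\sqrt Y$ negative eigenvalues. We have $B\leq\pi^2/2$ and
$V(t)\leq1/(e^{t/2}-1)$. Hence the form $h^2\|F'\|^2-B\int V(\mu_2s)F^2$ has index at
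most $1+C/h$. Thus $N(0)\leq C/\alpha$.

Fix $\varepsilon$ and $\eta$. By Lemma~\ref{lem-mon}, the terms of \eqref{sum} with
$|\theta_j|<\varepsilon$ add up to at most $C(\varepsilon n+1)/\alpha$, and those with
$|\theta_j|\geq\pi/2$ vanish. For large $n$, Proposition~\ref{prop-comp} applies to all
other terms, and
\[
\nu(\theta,h)=\frac{(\pi/2-\theta)_+}{2\arctan h}+O(1).
\]
Therefore $\alpha N/n$ differs by $O(\varepsilon+\eta)+o(1)$ from
\[
\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\Big(\frac\pi2-|\theta|\Big)d\theta=\frac\pi8 .
\]
Since $\varepsilon$ and $\eta$ are arbitrary, the asymptotics follows. For the last
statement use $\sin(\alpha/2)=\sin\vartheta\,\sin(\pi/n)$.
\end{proof}

\section{Possible generalizations}\label{sec-8}

The bound $\pi/2$ in Theorem~\ref{th-unique} is probably not optimal. We conjecture
that $N=1$ for every regular layer with $\alpha\geq\pi/3$, which would cover the
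corners of all five Platonic solids. No smaller bound can serve for all $n$, because by
Theorem~\ref{th-flat} a layer with six faces has four eigenvalues when $\alpha$ is
slightly less than $\pi/3$. In the range $\pi/3\leq\alpha<\pi/2$ we have proved
uniqueness only for $n=4,5$ and $\alpha$ near $2\pi/n$. The rest of this range seems to
need sharper information about $v$ than Proposition~\ref{prop-guide} provides.

The conjecture of \cite{BaAI20} was stated in every dimension and also for crosses. It
remains open for crosses and in dimensions four and higher. In higher dimensions the
bars of the layer have cross-sections with infinitely many negative directions, so one
functional $F$ no longer suffices in \eqref{slack}.

\end{document}
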